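\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the functional Mahler inequality in the plane,\\
with its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fradelizi and Nakhle proved that $\int e^{-\f}\int e^{-\f^*}\ge16$ for even
convex functions $\f$ on $\R^2$, and found all cases of equality. We give a
short, self-contained proof of both statements. It rests on the fact that
sweeping a convex set along a segment increases its area by length times
width. No smoothness is needed, so no approximation is made, and a remainder
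term in the main estimate leads directly to the equality cases.
\end{abstract}

\section{Introduction}

For $\f:\R^n\to\R\cup\{+\infty\}$ let
\[
\f^*(y)=\sup_x\big(\langle x,y\rangle-\f(x)\big),
\qquad P(\f)=\int e^{-\f}\int e^{-\f^*}.
\]
Let $I_K$ be the function equal to $0$ on $K$ and to $+\infty$ elsewhere, and
write $I=I_{[-1,1]}$.

\begin{theorem}[Fradelizi--Nakhle \cite{FN1}]\label{main}
Let $\f:\R^2\to\R\cup\{+\infty\}$ be even and convex, with
$0<\int e^{-\f}<\infty$. Then $P(\f)\ge16$. If $\f$ is lower semicontinuous,
equality holds if and only if, up to an additive constant and an invertible
linear change of variables, $\f$ is one of
\[
I(x_1)+I(x_2),\qquad |x_1|+I(x_2),\qquad |x_1|+|x_2|.
\]
\end{theorem}

\paragraph{Previous results.}
The case $\f=I_K$ is Mahler's planar inequality \cite{Ma}, whose equality case
is due to Reisner \cite{Re} and Meyer \cite{Me}. For unconditional functions
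on $\R^n$, and in particular for $n=1$, Fradelizi and Meyer \cite{FM1,FM2}
proved $P(\f)\ge4^n$. The equality cases are in \cite{FGMR}, and transport
proofs are in \cite{FGZ}. We know of three proofs of the inequality in
Theorem~\ref{main}.

The original proof \cite{FN1} adapts ideas from \cite{Me,FM1,IS,FHMRZ}. It
regularizes $\f$, cuts the dual plane into the images of the quadrants under
$\nabla\f$, applies Green's formula on these curved regions, and cancels the
unwanted boundary terms. Its equality analysis needs a compactness theorem for
equipartitioned functions to undo the regularization. It then repeats the main
argument with another partition, and it uses the equality theorems of
\cite{FGMR} and \cite{Re,Me}.

A second proof \cite{FN2} treats $\frac1m$-concave functions by applying a
result of \cite{FHMRZ} to bodies in $\R^{m+2}$, and lets $m\to\infty$. A third
comes from OpenAI's recent complex-analytic proof of the symmetric Mahler
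conjecture \cite{OAI}, which gives $P(\f)\ge4^n$ for every $n$ through a limit
in the dimension \cite{FM2}. Neither limiting argument gives the functional
equality cases.

\paragraph{What is new.}
Our contribution is a simpler proof of the whole of Theorem~\ref{main}. From
\cite{FN1} we keep the equipartition, the idea (going back to \cite{FM1}) of
differentiating $P(t\f)$ in $t$, and the division of the equality analysis
into three cases. The simplifications are as follows.
\begin{enumerate}
\item One elementary lemma on areas of sublevel sets (Lemma~\ref{sweep}), used
twice, gives the main estimate. Applied to $\f$ and a segment, it bounds
$\f^*$ on a square. Applied to $\f^*$ and that square, it gives the
differential inequality. There is no regularization, gradient map, Green's
formula or partition of the dual plane.
\item The estimate applies directly to the nonsmooth minimizers, so no
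compactness argument is needed. It also has a remainder term, which shows at
once that a minimizer vanishing on a set of positive area is of the form
$I_K$.
\item No earlier result on volume products is used. The one-dimensional
theorem follows from an inscribed rectangle, and the equality case for bodies
follows from the square already found.
\end{enumerate}

\paragraph{Conventions.}
We use only basic facts about convex functions \cite{Ro}, chiefly that
$\f^{**}=\f$ when $\f$ is proper, convex and lower semicontinuous (lsc). We
write $|A|$ for area, or for length when $A\subset\R$. Integrands containing
the factor $e^{-h}$ are zero where $h=\infty$. For $h\ge0$ we often use
\[
\int e^{-h}=\int_0^\infty|\{h\le s\}|\,e^{-s}\,ds .
\]

Call a function $\f$ on $\R$ or $\R^2$ \emph{admissible} if it is even, convex
and lsc, $\f(0)=0$, and $\{\f\le1\}$ is a bounded neighbourhood of $0$. Then
$\f\ge0$. If $\{\f\le1\}$ lies between the centred balls of radii $a$ and $b$,
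$a\le b$, then $\f(x)\ge\|x\|/b-1$, $\f^*(y)\ge a\|y\|-1$, and $\f^*(y)\le1$
for $\|y\|\le1/b$. So $\f^*$ is admissible too, and the integrals below
converge and may be differentiated under the integral sign. Positive multiples
of $\f$, and its restrictions to lines through $0$, are also admissible.

It suffices to prove Theorem~\ref{main} for admissible $\f$. Indeed, passing to
the lsc hull changes $\f$ only on a null set and does not change $\f^*$.
Subtracting $\f(0)=\min\f$ does not change $P$. The domain of $\f$ is
symmetric, convex and of positive area, so $\f$ is continuous at $0$. Thus
$\{\f\le1\}$ is a convex neighbourhood of $0$ of finite area, and is therefore
bounded. Finally, $P(\f\circ T)=P(\f)$ for invertible linear $T$, because
$(\f\circ T)^*=\f^*\circ T^{-\top}$.

\section{Three lemmas}

For a nonempty compact convex set $A\subset\R^2$ and $v\in\R^2$, put
\[
w_v(A)=\max_{p,q\in A}\det(p-q,v).
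\]
This is the length of $v$ times the width of $A$ perpendicular to $v$. Adding
the segment $[0,v]$ to $A$ lengthens each chord parallel to $v$ by $\|v\|$, so
$|A+[0,v]|=|A|+w_v(A)$. Doing this twice gives
\begin{equation}\label{cav}
|A+[0,v]+[0,v']|\ge|A|+w_v(A)+w_{v'}(A).
\end{equation}
The next lemma turns \eqref{cav} into a statement about functions. It is an
elementary relative of the first variation formulas for log-concave functions
\cite{CF}.

\begin{lemma}[Sweeping]\label{sweep}
Let $h:\R^2\to[0,\infty]$ be convex, with $h(0)=0$ and compact sublevel sets
$A_s=\{h\le s\}$. Suppose that $h\le c<\infty$ on a possibly degenerate
parallelogram $C=z+[0,v]+[0,v']$. Then
\[
\int(2+c-h)\,e^{-h}\ \ge\ c\,|A_0|
+\int_0^\infty\big(w_v(A_s)+w_{v'}(A_s)\big)\,e^{-s}\,ds .
\]
\end{lemma}

\begin{proof}
Let $V(s)=|A_s|$. For $0<s<s'$ we have $A_s\subset A_{s'}\subset(s'/s)A_s$, so
$V$ is locally Lipschitz on $(0,\infty)$ and grows at most quadratically. For
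$s>0$ and $0<\e<1$, convexity gives
$(1-\e)A_s+\e C\subset A_{s+\e(c-s)}$. By \eqref{cav},
\[
V\big(s+\e(c-s)\big)\ge(1-\e)^2V(s)+\e(1-\e)\big(w_v(A_s)+w_{v'}(A_s)\big).
\]
The two sides agree at $\e=0$. Differentiating there gives, for almost every
$s$,
\[
2V(s)+(c-s)V'(s)\ge w_v(A_s)+w_{v'}(A_s).
\]
Multiply by $e^{-s}$ and integrate. The first term gives $2\int e^{-h}$. On
$(0,\infty)$, the measure $V'(s)\,ds$ is the image of Lebesgue measure under
$h$. So the second term gives
$\int_{\{h>0\}}(c-h)e^{-h}=\int(c-h)e^{-h}-c|A_0|$.
\end{proof}

Next is the one-dimensional theorem of \cite{FM1,FM2,FGMR}.

\begin{lemma}\label{line}
Let $u$ be admissible on $\R$, with $\int_0^\infty e^{-u}=1$. Then
$\int_0^\infty e^{-u^*}\ge1$, and equality forces $u=I$ or $u=|\cdot|$.
\end{lemma}

\begin{proof}
For $r>0$ let $D_r=\{(x,y)\in\R_+^2:u(x)+u^*(y)\le r\}$. The lsc function
$u(x)-r\log x$ tends to $+\infty$ at both ends of $(0,\infty)$, so it attains
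its minimum at some $a>0$. There $r/a$ is a subgradient of $u$, which means
that $u(a)+u^*(r/a)=r$. Since $u$ and $u^*$ are nondecreasing on $\R_+$, the
set $D_r$ contains the rectangle $[0,a]\times[0,r/a]$, of area $r$. Hence
\[
\int_0^\infty e^{-u}\int_0^\infty e^{-u^*}
=\int_0^\infty|D_r|\,e^{-r}\,dr\ge\int_0^\infty re^{-r}\,dr=1 .
\]
Suppose that $u$ and $u^*$ each take a value in $(0,\infty)$. Both are
continuous on their domains, so for every small $r>0$ there are $x,y>0$ with
$u(x)=u^*(y)=r$. Then $D_r$ contains $(x,0)$ and $(0,y)$ but not $(x,y)$. So
the convex set $D_r$ differs from the rectangle, $|D_r|>r$, and the inequality
is strict. Thus equality forces $u$ or $u^*$ to be some $I_{[-b,b]}$, and the
normalization gives $b=1$.
\end{proof}

Call an admissible $\f$ on $\R^2$ \emph{balanced} if each coordinate quadrant
carries a quarter of $\int e^{-\f}$ and a quarter of $\int\f e^{-\f}$, and if
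the restrictions $u_i(r)=\f(re_i)$ satisfy $\int_0^\infty e^{-u_i}=1$ for
$i=1,2$. This is the strong equipartition of \cite{FN1}.

\begin{lemma}\label{bal}
Every admissible $\f$ on $\R^2$ is balanced after an invertible linear change
of variables.
\end{lemma}

\begin{proof}
For $0\le\theta\le\pi$, let $a(\theta)$ and $b(\theta)$ be the integrals of
$e^{-\f}$ and $\f e^{-\f}$ over the sector $0\le\arg x\le\theta$. Then $a$ is
an increasing homeomorphism onto $[0,2m]$, where $m=\frac14\int e^{-\f}$. Put
$g=b\circ a^{-1}$. The values of the continuous function $g(\tau+m)-g(\tau)$
at $\tau=0$ and $\tau=m$ add up to $g(2m)$. So it equals
$g(2m)/2=\frac14\int\f e^{-\f}$ for some $\tau\in[0,m]$. The sector between
the angles $a^{-1}(\tau)$ and $a^{-1}(\tau+m)$ has opening in $(0,\pi)$ and
carries a quarter of both integrals. Make it the positive quadrant. By
evenness every half-plane bounded by an axis carries half of each integral, so
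every quadrant carries a quarter. Finally, rescale the two axes.
\end{proof}

\section{The inequality}

Let $\f$ be admissible on $\R^2$ and put $\psi=\f^*$. Since
$(t\f)^*(y)=t\psi(y/t)$ for $t>0$,
\[
F_\f(t):=t^2P(t\f)=\Big(t^2\int e^{-t\f}\Big)\Big(t^2\int e^{-t\psi}\Big).
\]
Thus $F_\f(1)=MN$ and $F_\f'(1)=M'N+MN'$, where
\[
M=\int e^{-\f},\quad M'=\int(2-\f)e^{-\f},\qquad
N=\int e^{-\psi},\quad N'=\int(2-\psi)e^{-\psi}.
\]
We need the usual duality between sections and projections:
\begin{equation}\label{proj}
\text{the projection of $\{\psi\le s\}$ on the $i$th axis is $\{u_i^*\le s\}$.}
\end{equation}
Indeed, the sublevel sets of the convex function
$p(y_1)=\min_{y_2}\psi(y_1,y_2)$ are the projections of those of $\psi$. They
are compact, so $p$ is lsc. Since $p^*(r)=\psi^*(re_1)=u_1(r)$, we get
$p=u_1^*$. The case $i=2$ is the same.

\begin{proposition}\label{key}
If $\f$ is balanced, then $M'\ge0$ and
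\begin{equation}\label{est}
F_\f'(1)\ \ge\ 16\sum_{i=1}^2\int_0^\infty e^{-u_i^*}
\ +\ M'\,|\{\psi=0\}|\ \ge\ 32 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: sweep a quadrant of $\f$ along a segment.}
Let $x\in\R_+^2$ with $\f(x)<\infty$. Apply Lemma~\ref{sweep} with
$h=\f+I_{\R_+^2}$, $C=[0,x]$ and $c=\f(x)$. The set $A_s$ contains $k_1(s)e_1$
and $k_2(s)e_2$, where $k_i(s)=\max\{r:u_i(r)\le s\}$. Hence
$w_x(A_s)\ge k_2(s)x_1+k_1(s)x_2$. Since
$\int_0^\infty k_i(s)e^{-s}ds=\int_0^\infty e^{-u_i}=1$, the lemma gives
\[
\tfrac14\big(M'+M\f(x)\big)\ge|x_1|+|x_2| .
\]
The same argument works in every quadrant, so this holds for all $x\in\R^2$.
Taking $x=0$ gives $M'\ge0$. By the definition of $\psi$, we also get
\begin{equation}\label{square}
\psi\le M'/M\quad\text{on the square }[-4/M,\,4/M]^2 .
\end{equation}

\emph{Step 2: sweep $\psi$ along this square.}
Apply Lemma~\ref{sweep} with $h=\psi$, $c=M'/M$ and the square \eqref{square},
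whose sides have length $8/M$. By \eqref{proj},
\[
N'+\frac{M'}{M}\,N\ \ge\ \frac{M'}{M}\,|\{\psi=0\}|
+\frac8M\sum_{i=1}^2\int_0^\infty|\{u_i^*\le s\}|\,e^{-s}\,ds .
\]
The last integral equals $2\int_0^\infty e^{-u_i^*}$. Multiplying by $M$ gives
the first inequality in \eqref{est}, and Lemma~\ref{line} gives the second.
\end{proof}

The function $F_\f$ is unchanged by linear changes of variables. So by
Lemma~\ref{bal}, $F_\f'(1)\ge32$ for every admissible $\f$. As
$F_\f(ts)=t^2F_{t\f}(s)$, it follows that
$F_\f'(t)=tF_{t\f}'(1)\ge32t$ for all $t>0$. Since $F_\f\ge0$, integrating from
$\e$ to $t$ and letting $\e\to0$ gives
\begin{equation}\label{final}
F_\f(t)\ge16t^2 .
\end{equation}
At $t=1$ this says $P(\f)\ge16$.

\section{The equality cases}

The functions $I$ and $|\cdot|$ are Legendre transforms of each other, and
$\int_\R e^{-I}=\int_\R e^{-|\cdot|}=2$. So the three functions in
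Theorem~\ref{main} have $P=16$.

Conversely, let $\f$ be balanced with $P(\f)=MN=16$. By \eqref{final},
$F_\f(t)-16t^2$ has a minimum at $t=1$, so $F_\f'(1)=32$. We draw two
conclusions.

\medskip\noindent
(a) \emph{Each $u_i$ is $I$ or $|\cdot|$.} This follows from \eqref{est} and
Lemma~\ref{line}.

\medskip\noindent
(b) \emph{If $K=\{\f=0\}$ has positive area, then $\f=I_K$.} Indeed,
$F_\psi=F_\f$. So Proposition~\ref{key}, applied to a balanced linear image of
$\psi$, gives $N'|K|=0$. (A linear change of variables only multiplies $N'$
and $|K|$ by positive factors.) Thus $N'=0$ and $M'N=32=2MN$, whence
$\int\f e^{-\f}=2M-M'=0$. So the closed set $K$ is dense in the domain of
$\f$, and therefore equals it.

\medskip
By (a), up to exchanging the axes, there are three cases.

\paragraph{Case 1: $u_1=|\cdot|$ and $u_2=I$.}
By \eqref{proj}, $\psi(y)=\infty$ when $|y_1|>1$. Since $\f=\psi^*$, this gives
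$\f(x+re_1)\le\f(x)+|r|$ for all $x$ and $r$. Therefore
\[
I(x_2)-|x_1|\le\f(x)\le I(x_2)+|x_1| .
\]
For $|x_2|\le1$, convexity also gives
$|x_1|=2\f(x_1/2,0)\le\f(x)+\f(0,-x_2)=\f(x)$. Hence $\f(x)=|x_1|+I(x_2)$.

\paragraph{Case 2: $u_1=u_2=I$.}
Here $\f$ vanishes on $\conv(\pm e_1,\pm e_2)$, so $\f=I_K$ by (b). We must
show that $K$ is a parallelogram. Let $L=\{\psi\le1\}$, the polar body of $K$,
and let $\rho=2/M$. We have $M=|K|$, $M'=2M$ and $N=2|L|$, so $|L|=4\rho$. By
\eqref{square} and the homogeneity of $\psi$, the body $L$ contains
$S=[-\rho,\rho]^2$. By \eqref{proj}, $L$ lies in $[-1,1]^2$ and touches all
four of its sides. If $\rho=1$, then $L$ is a square and we are done.

Suppose $\rho<1$. Join each side of $S$ to a point of $L$ on the corresponding
side of $[-1,1]^2$. The four resulting triangles lie in the four different
cones cut out by the diagonals of $S$. Together with $S$ they therefore cover
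an area of $4\rho^2+4\rho(1-\rho)=|L|$, so they fill $L$. Thus $L$ is a
polygon, and the line of each of its edges passes through a corner of $S$.

By polarity, $K$ is a polygon, and each vertex $x$ of $K$ satisfies
$\langle x,y\rangle=1$ for some corner $y$ of $S$. Hence
$|x_1|+|x_2|\ge1/\rho>1$. If, say, $x\in\R_+^2$, then
\[
|\conv(0,e_1,x,e_2)|=\frac{x_1+x_2}{2}\ge\frac1{2\rho}=\frac M4=|K\cap\R_+^2| ,
\]
so $K\cap\R_+^2=\conv(0,e_1,x,e_2)$. None of $0,e_1,e_2$ is a vertex of $K$,
since their $\ell_1$ norms are at most $1$. So $x$ is the only vertex of $K$ in
this quadrant. The same holds in every quadrant. Thus $K$ has at most four
vertices, and being symmetric it is a parallelogram.

\paragraph{Case 3: $u_1=u_2=|\cdot|$.}
By \eqref{proj}, $\psi$ has bounded domain. Also $P(\psi)=16$. By (a), a
balanced linear image of $\psi$ must therefore fall under Case 2. So $\psi$ is
a linear image of $I(y_1)+I(y_2)$, and $\f=\psi^*$ is a linear image of
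$|x_1|+|x_2|$.

\medskip
This completes the proof of Theorem~\ref{main}.\qed

\end{document}
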